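\documentclass[prl,twocolumn,aps,amsmath]{revtex4}
\newcommand{\VEC}[1]{{\bf #1}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}

\begin{document}
\title{Casimir Attraction between Mobile Intruders in Granular Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large intruders held fixed in a randomly driven granular fluid can
repel each other, and this Casimir force has been proposed as a cause
of segregation. Segregating particles, however, are free to move. We
derive the force between mobile intruders from fluctuating
hydrodynamics, with the full boundary conditions, for nearly elastic
grains at low Reynolds number. For two smooth disks of radius $a$ in a
large system we obtain it explicitly at every separation $R$. It is
attractive, and the pair distribution tends to $(R+S)^2/4RS$, with
$S=\sqrt{R^2-4a^2}$, whatever the noise, density or intruder mass.
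Distant spheres attract as $R^{-5}$ if denser than the fluid and as
$R^{-6}$ if equally dense, and they repel if lighter. No amplitude
depends on a cutoff.
\end{abstract}
\maketitle

Agitated mixtures of grains rarely stay uniform~\cite{general}.
Particles that differ from the rest in size or mass tend to gather, and
this tendency has been described as an effective force in several
systems~\cite{experiments}. Grains interact only on contact, so such a
force must be transmitted by the medium. What force acts between two
large particles that move freely? Can it make them segregate?

One candidate is the Casimir mechanism, in which bodies interact by
modifying long range fluctuations~\cite{Casimir}. A granular fluid
driven by white noise has such fluctuations, with structure factors
growing as $k^{-2}$~\cite{vNE}. Cattuto {\it et al.}~\cite{Cattuto}
found in simulations that two immobile disks in this fluid repel. They
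estimated the force by summing the pressure renormalization over the
modes of two independent rectangles, and suggested that it might cause
segregation. Shaebani and coworkers refined the estimate and studied
its sign, its nonadditivity and its dependence on
shape~\cite{Shaebani}. Boundary conditions have been imposed exactly in
simpler reaction-diffusion models~\cite{Brito}. In all these
calculations the intruders are fixed.

The closest results for mobile bodies come from suspension mechanics.
Batchelor and Green showed that hydrodynamic interactions in a linear
flow leave invariant a nonuniform pair distribution, with an $R^{-6}$
tail for spheres~\cite{BG}. This has been extended to random linear
flows and to weak particle inertia~\cite{Brunk}. Power law
interactions were also found for overdamped colloids in a momentum
conserving active fluid~\cite{Vishen}. The granular problem differs in
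that the flow fluctuates on all scales, the intruders modify its
statistics, and the inertia of the fluid contributes at leading order.

In this Letter we obtain the Casimir force and the pair distribution of
freely moving intruders. The calculation rests on two facts: (i) the
velocity covariance is the Stokes Green function of the fluid with the
intruders in it, and (ii) an exact identity separates the slow motion
of the intruders from the fast motion of the fluid.

We start from the model of Refs.~\cite{vNE,Cattuto} in $d=2$ or $3$
dimensions. Grains of mass $m$ and restitution coefficient $\alpha$
receive white noise forces of intensity $m\Gamma$. The fluid has number
density $n_0$, mass density $\rho$, temperature $T$, mean free path $l$
and viscosity $\eta=\rho\nu$. A shear mode has energy
$\frac12T[1+(k\xi)^{-2}]$, where $\xi^2=2\nu T/\Gamma\sim
l^2/(1-\alpha^2)$. Longitudinal modes are also damped by the relaxation
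of the temperature. The linearized equations~\cite{vNE,Shaebani} give
them a relative energy of order $\max[1-\alpha^2,(k\xi)^2]$. For nearly
elastic grains and intruders of radius $a\gg\xi$, only the driven shear
flow therefore matters.

Our model is accordingly an incompressible Navier-Stokes fluid in a
periodic box of side $L$, containing free rigid disks or spheres. They
are either smooth (no tangential stress, as in Ref.~\cite{Cattuto}) or
rough (no slip). An intruder has density $\beta\rho$, and its mass
exceeds that of the displaced fluid by $\Delta M$. As for the grains,
the noise intensity is proportional to mass. The random force density
thus has covariance $\Gamma\varrho(\VEC x)\delta(\VEC x-\VEC
x')\delta(t-t')$ per component, with $\varrho$ the local mass density.
We work in the center of mass frame, to leading order in
${\rm Re}^2=\Gamma L^{4-d}/\eta\nu^2\sim L^{4-d}/n_0l^2\xi^2$, which is
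small in a sufficiently dilute gas. The limit of large $L$ is taken
afterwards.

We show below that the distribution $P$ of the intruder coordinates
$X^i$ obeys $\partial_tP=-\partial_iJ^i$, with
\begin{equation}
J^i=\mu^{ij}F^jP-D^{ij}\partial_jP . \label{flux}
\end{equation}
Here $\mu$ is the mobility matrix, and repeated indices are summed.
This defines the Casimir force $F$: external forces $-F$ must be applied
to keep the distribution flat. For two identical intruders, $F$ denotes
the radial force, positive when repulsive, and $g(R)$ is the stationary
pair distribution, normalized to one at large $R$.

For two smooth disks, write $R=2a\cosh\tau$ and $S=2a\sinh\tau$. We
find $F=F_0+F_M$, with
\begin{eqnarray}
F_0&=&-\frac{\Gamma}{4\nu}\,\frac{S\ln(L/a)}{\tau\,(e^{4\tau}-1)}
+O(L^0), \label{F0}\\
F_M&=&-\frac{\Gamma\Delta M}{4\pi\eta S}\sum_{k=2}^\infty
\frac{\tanh k\tau/\tanh\tau-1}{k(k^2-1)} . \label{FM}
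\end{eqnarray}
The part $F_0$, including its remainder, does not depend on the mass.
Every term of the series is positive, so excess mass adds attraction at
all separations. Up to corrections of order $1/\ln(L/a)$,
\begin{equation}
g(R)=\frac{1}{1-e^{-4\tau}}=\frac{(R+S)^2}{4RS}. \label{g2}
\end{equation}
This function decreases monotonically and behaves as $1+(a/R)^4$ at
large $R$.

For two spheres, let $c\pi\eta a$ be the Stokes drag coefficient and
$\kappa$ the stresslet coefficient. They are $(c,\kappa)=(4,1)$ for
smooth spheres and $(6,5/2)$ for rough ones~\cite{Kim}. For $R\gg a$,
\begin{eqnarray}
F&\simeq&-\frac{\kappa\Gamma\Delta M\,a^3}{4\pi\eta R^5}
-\frac{7c\kappa^2\Gamma a^7}{48\nu R^6}, \label{F3}\\
g-1&\simeq&\frac{32\kappa}{15c}(\beta-1)\frac{a^5}{R^5}
+\frac{7\kappa^2}{9}\frac{a^6}{R^6}. \label{g3}
\end{eqnarray}
Each term has relative corrections $O(a/R)$, so the second gives the
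leading behavior only for $\beta=1$. Note that $\Gamma$ has dropped out
of $g$. The force is small at weak driving, but so is the diffusion
that opposes it.

To derive these results we treat fluid and intruders as one medium. A
velocity field $\VEC v$ is admissible if it is solenoidal, is rigid
inside each intruder and carries no total momentum. For smooth
intruders its tangential component may jump at the surface, and spin is
omitted. Let $v^i$ be the corresponding intruder velocities and
${\sf E}(\VEC v)$ the strain rate. Define
\[
\cM(\VEC u,\VEC v)=\int\!\varrho\,\VEC u\cdot\VEC v,\quad
\cA(\VEC u,\VEC v)=2\eta\!\int_{\rm fluid}\!\!\!
{\sf E}(\VEC u):{\sf E}(\VEC v).
\]
The equations of motion state that, for every admissible $\VEC v(t)$,
\begin{eqnarray}
d\cM(\VEC u,\VEC v)&=&
\cM(\VEC u,\partial_t\VEC v+\VEC u\cdot\nabla\VEC v)\,dt\nonumber\\
&&-\cA(\VEC u,\VEC v)\,dt+dW(\VEC v), \label{weak}
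\end{eqnarray}
where $\langle dW(\VEC v)dW(\VEC v')\rangle=\Gamma\cM(\VEC v,\VEC
v')dt$. Derivatives are taken separately in the fluid and in each
intruder.

Let $\VEC U^i$ be the Stokes flow due to a unit force along $X^i$. It
is defined by $\cA(\VEC U^i,\VEC v)=v^i$ for all $\VEC v$, and
$\mu^{ij}=\cA(\VEC U^i,\VEC U^j)$. Choosing $\VEC v=\VEC U^i$ in
(\ref{weak}) turns the viscous term into $\dot X^i$, and gives the
exact identity
\begin{eqnarray}
d[X^i+\cM(\VEC u,\VEC U^i)]&=&
\cM(\VEC u,\dot X^j\partial_j\VEC U^i+\VEC u\cdot\nabla\VEC U^i)\,dt
\nonumber\\ &&+\,dW(\VEC U^i). \label{exact}
\end{eqnarray}
The velocity is $O(\Gamma^{1/2})$ and relaxes in a time independent of
$\Gamma$, while $X$ changes over times of order $1/\Gamma$. As in other
small mass limits~\cite{averaging}, the shift $\cM(\VEC u,\VEC U^i)$ is
then negligible, and the drift can be averaged at fixed $X$ with the
linearized dynamics.

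To do this, expand $\VEC u$ in $\cA$-orthonormal modes
$\boldsymbol\phi_k$ that also diagonalize $\cM$. By (\ref{weak}) the
amplitudes are independent Ornstein-Uhlenbeck processes, all of
variance $\Gamma/2$. Hence
\[
\langle\VEC u(\VEC x)\VEC u(\VEC y)\rangle
=\frac\Gamma2\,{\sf G}(\VEC x,\VEC y),\quad
{\sf G}=\sum_k\boldsymbol\phi_k(\VEC x)\boldsymbol\phi_k(\VEC y),
\]
where ${\sf G}$ is the Stokes Green function with the free intruders
present. The masses enter ${\sf G}$ only through the momentum
constraint, whose effect vanishes for large $L$.

Thus $X$ is an It\^o diffusion with
$D^{ij}=\frac\Gamma2\cM(\VEC U^i,\VEC U^j)$. Its drift is
$\frac\Gamma2\sum_k\cM(\boldsymbol\phi_k,\cD_k\VEC U^i)$, where
$\cD_k=\phi_k^j\partial_j+\boldsymbol\phi_k\cdot\nabla$. The sum is the
same in any $\cA$-orthonormal basis, so we take one that is smooth in
$X$. The transport theorem reads
\[
\phi_k^j\partial_j\cM(\boldsymbol\phi_k,\VEC U^i)
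=\cM(\cD_k\boldsymbol\phi_k,\VEC U^i)
+\cM(\boldsymbol\phi_k,\cD_k\VEC U^i).
\]
Using $\VEC U^j=\sum_k\phi_k^j\boldsymbol\phi_k$ and subtracting
$\partial_jD^{ij}$ from the drift, we obtain (\ref{flux}) with
\begin{eqnarray}
\mu^{ij}F^j&=&-\frac\Gamma2\,\cM(\VEC U^i,\VEC f), \label{force}\\
\VEC f(\VEC x)&=&\nabla\cdot{\sf G}(\VEC x,\VEC x)
+\partial_j\VEC U^j(\VEC x). \label{f}
\end{eqnarray}
An external force adds to $F$, as is seen by including its work in
(\ref{weak}).

Equation (\ref{force}) holds for any number of intruders at any
separation. The pressure does not appear in it. The first term of
$\VEC f$ is the divergence of the Reynolds stress, and the second comes
from the motion of the intruders. Immobile intruders are a limiting
case. A friction $\gamma$ with the laboratory only adds $\gamma u^iv^i$
to $\cA$ and removes the momentum constraint, and the second term
disappears as $\gamma\to\infty$. Here we keep $\gamma=0$.

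The function ${\sf G}(\VEC x,\VEC x)$ requires an isotropic short
distance cutoff, but the force does not depend on it. Write
$\VEC f=\sum_n\VEC f^{(n)}+\VEC f^{\rm int}$, where $\VEC f^{(n)}$ is
the field of intruder $n$ alone. For large $L$ this field is radial and
depends only on the distance to $\VEC X_n$. Since $\VEC U^i$ has no net
flux through any sphere, $\int\VEC U^i\cdot\VEC f^{(n)}=0$. The rest,
$\VEC f^{\rm int}$, stays bounded when the cutoff is removed, because
the reflections from the other intruders are smooth.

The dependence on mass can now be isolated. Inside intruder $n$, put
$\boldsymbol\phi_k=\VEC V_k+\boldsymbol\omega_k\times\VEC y$, with
$\VEC y=\VEC x-\VEC X_n$. Then $\VEC f$ is the sum over $k$ of
\[
\partial_j(\phi_k^j\VEC V_k)
+\partial_j(\phi_k^j\boldsymbol\omega_k)\times\VEC y
+\boldsymbol\omega_k\times(\boldsymbol\omega_k\times\VEC y).
\]
The last term is orthogonal to rigid motions. The second is absent for
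smooth intruders, and sums to zero by mirror symmetry for any pair. In
these cases the excess mass contributes exactly
\begin{equation}
\VEC F_n^{M}=-\frac\Gamma2\,\Delta M_n\,
\partial_j\boldsymbol\mu^{nj} \label{mass}
\end{equation}
to the force on intruder $n$. This is akin to
turbophoresis~\cite{Reeks}: a heavy body drifts to where its velocity
variance $\Gamma\mu/2$ is reduced. This force is not reciprocal, since
it involves only the mass of the body on which it acts.

Consider now two identical intruders, with
$\VEC X_2-\VEC X_1=R\VEC e$. Let $\mu_\parallel$ and $\mu_\perp$ be
their relative mobilities along and across $\VEC e$, and let $\VEC U$
be the flow due to unit forces pulling them apart. Equations
(\ref{force}) and (\ref{mass}) become
\begin{eqnarray}
F&=&-\frac{\Gamma\Delta M}{4}\chi-\frac{\Gamma\rho}{2\mu_\parallel}I,
\qquad I=\int\VEC U\cdot\VEC f^{\rm int}, \label{pair}\\
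\chi&=&\mu_\parallel'+(d-1)(\mu_\parallel-\mu_\perp)/R .\nonumber
\end{eqnarray}
For an isotropic pair there is no stationary radial flux, so
\begin{equation}
\frac{d\ln g}{dR}=\frac{\mu_\parallel F}{D_\parallel},\quad
D_\parallel=\frac\Gamma2\Big[\rho\!\int\! U^2
+\frac{\Delta M}{2}\mu_\parallel^2\Big]. \label{lng}
\end{equation}

We first evaluate these expressions for smooth disks. Take bipolar
coordinates $x=h\sinh\zeta$, $y=h\sin\sigma$, with
$h=S/[2(\cosh\zeta-\cos\sigma)]$, so that the disks are at
$\zeta=\pm\tau$. For a stream function $\psi=h\Phi$, Jeffery's
formulas~\cite{Jeffery} give
\[
\cA=\eta\int\big[(\Phi_{\zeta\zeta}-\Phi_{\sigma\sigma}-\Phi)^2
+4\Phi_{\zeta\sigma}^2\big]\,d\zeta\,d\sigma .
\]
The quantity in parentheses is proportional to the tangential stress.
It vanishes for $\psi=\zeta y/4\pi\eta$, which on each disk reduces to
a translation. This $\psi$ is the flow of opposite unit point forces at
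the foci $x=\pm S/2$. It is therefore $\VEC U$, and
\begin{equation}
\mu_\parallel=\tau/2\pi\eta . \label{mupar}
\end{equation}

The transverse mobility is the maximum of $\ell^2/\cA$, where $\ell$ is
the relative transverse velocity in a frame that does not rotate at
infinity. Put $\Phi=\sum_k\Phi_k(\zeta)\cos k\sigma$, even in $\zeta$.
On the right disk $\psi=-Vx+{\rm const}$, so $\Phi_k(\tau)=0$ for
$k\ge2$ and $V\sinh\tau=-\Phi_0(\tau)-\Phi_1(\tau)\cosh\tau$. The fluid
at infinity rotates at the rate $-2\Phi(0,0)/S$. Therefore
\[
\ell=\frac{2}{\sinh\tau}
\big\{[\Phi(0,0)-\Phi_1(\tau)]\cosh\tau-\Phi_0(\tau)\big\}.
\]

The harmonics are orthogonal, so their maxima add. For $k=0$, use
$\Phi_0(\tau)-\Phi_0(0)\cosh\tau=\int_0^\tau\sinh(\tau-\zeta)
(\Phi_0''-\Phi_0)d\zeta$ and the Cauchy-Schwarz inequality. For $k=1$,
the maximizer has $\Phi_1'\propto1-\cosh2(\tau-\zeta)/\cosh2\tau$ on
$(0,\tau)$. For $k\ge2$, one needs the Green function at $\zeta=0$ of
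$[(k-1)^2-\partial_\zeta^2][(k+1)^2-\partial_\zeta^2]$ with
$\Phi_k=\Phi_k''=0$ at $\pm\tau$, which follows by partial fractions.
With $t_k=\tanh k\tau$, the contributions to $2\pi\eta\mu_\perp$ are
\begin{eqnarray*}
k=0:&&\coth\tau-\tau/\sinh^2\tau,\\
k=1:&&(\tau-t_2/2)\coth^2\tau,\\
k\ge2:&&\frac1k\Big(\frac{t_{k-1}}{k-1}-\frac{t_{k+1}}{k+1}\Big)
\coth^2\tau .
\end{eqnarray*}
Their sum is
\[
2\pi\eta\mu_\perp=\tau+\frac32\coth\tau
-2\coth^2\tau\sum_{k\ge2}\frac{t_k}{k(k^2-1)} .
\]
Inserting this and (\ref{mupar}) in $\chi$, with $d\tau/dR=1/S$ and
$\sum_{k\ge2}1/k(k^2-1)=1/4$, gives (\ref{FM}).

For $F_0$ we need the relative velocity $\VEC V$ of the free pair in a
linear flow of strain rate ${\sf E}$. By reciprocity, its radial
component is the difference of the undisturbed velocities at the two
foci, $S\,\VEC e\cdot{\sf E}\cdot\VEC e$.

Its transverse component follows from images. With $z=x+iy$, the flow
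$\psi_0(z)-|z/a|^2\psi_0(a^2/\bar z)$ satisfies the conditions of a
smooth disk at rest at the origin~\cite{Usha}. Apply this to an
incident flow minus its rigid part at the center. The result is force
free, so a free disk moves with the incident velocity at its center.
The image of a pure strain is a stresslet at the center. The image of a
stresslet ${\rm Re}[C(\bar z-x_0)/(z-x_0)]$ on the real axis is, up to
a rigid motion, a stresslet at $a^2/x_0$ with coefficient
$-\bar Ca^2/x_0^2$. The successive images thus converge geometrically
and all lie on the line of centers. Stresslet flows are radial, so they
leave the transverse velocity equal to that of the undisturbed flow.
For a radial function $q(R)$ it follows that
\[
\nabla\cdot(q\VEC V)=\big[(RSq)'/R-2q\big]\,
\VEC e\cdot{\sf E}\cdot\VEC e .
\]
This vanishes for every linear flow when $RSq=a^2e^{2\tau}$, that is,
when $q$ is the function (\ref{g2}). It is the analog for smooth disks
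of the distribution of Ref.~\cite{BG}.

Linear flows control the large system limit. By reciprocity, the
projection of $\VEC U^i$ on a shear wave of wavevector $\VEC k$ is
$1/\eta k^2$ times the velocity $\dot X^i$ that this wave induces. For
$1/L\ll k\ll1/R$ the pair sees a linear flow with a gradient of order
$k$. The amplitudes of $\VEC U$ and $\partial_j\VEC U^j$ are then both
of order $1/k$, so $D$ and the second term of (\ref{f}) produce
logarithms. The disturbance of ${\sf G}(\VEC x,\VEC x)$ decays as
$|\VEC x|^{-2}$ and produces none, nor do the mass terms. The relative
flux is therefore
\[
\VEC J=-\frac{\Gamma\rho\ln(L/a)}{4\pi\eta^2}\;
\overline{\VEC V\,\nabla\cdot(g\VEC V)}+O(L^0),
\]
where the bar averages over the orientations of a unit shear flow. The
leading term vanishes for $g=q$, which gives (\ref{g2}). Since
$\overline{(\VEC V\cdot\VEC e)^2}=S^2/8$, we have
$D_\parallel\simeq\Gamma\rho S^2\ln(L/a)/32\pi\eta^2$. Then
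$F_0\simeq D_\parallel(\ln q)'/\mu_\parallel$ is (\ref{F0}).

We turn to spheres, for which all scales up to $R$ contribute. Let
${\sf G}_0=({\sf 1}+\hat{\VEC x}\hat{\VEC x})/8\pi\eta r$ be the Oseen
tensor, with $r=|\VEC x|$. Up to a constant, its convolution with
itself is
${\sf H}=-r(3\,{\sf 1}-\hat{\VEC x}\hat{\VEC x})/32\pi\eta^2$. For
$R\gg a$ this gives
\begin{equation}
D_\parallel\simeq\frac{\Gamma\rho R}{16\pi\eta^2},\qquad
\mu_\parallel\simeq\frac{2}{c\pi\eta a}. \label{D3}
\end{equation}

Take an orthonormal basis ${\sf E}^A$ of traceless symmetric tensors,
and set $Q_A=\hat{\VEC x}\cdot{\sf E}^A\cdot\hat{\VEC x}$,
$\VEC p^A=\hat{\VEC x}Q_A/r^2$ and $b=3/8\pi\eta$. Then
$b\VEC p^A=-{\sf E}^A:\nabla{\sf G}_0$, and a free sphere in the strain
${\sf E}^A$ creates the far field $-\kappa a^3\VEC p^A$. With
$\VEC p_n^A=\VEC p^A(\VEC x-\VEC X_n)$, two reflections give
\begin{eqnarray}
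{\sf G}&\simeq&{\sf G}_0-b\kappa a^3
(\VEC p_1^A\VEC p_1^A+\VEC p_2^A\VEC p_2^A)\nonumber\\
&&+\,b\kappa^2a^6\Lambda^{AB}
(\VEC p_1^A\VEC p_2^B+\VEC p_2^B\VEC p_1^A), \label{G}
\end{eqnarray}
where $\Lambda^{AB}={\sf E}^A:\nabla\VEC p^B(R\VEC e)$. In a basis
adapted to $\VEC e$, $\Lambda$ is diagonal. It equals $-2/R^3$ for the
axisymmetric strain, $1/R^3$ for the two shears
$(\VEC e\VEC t+\VEC t\VEC e)/\sqrt2$ with $\VEC t\perp\VEC e$, and zero
otherwise.

One reflection changes the self mobility by
$-\kappa a^3\VEC e\VEC e/4\pi\eta R^4$. The cross mobility is
divergence free to this order, so
\begin{equation}
\chi\simeq\kappa a^3/\pi\eta R^5. \label{chi3}
\end{equation}

The flows $\VEC U^j$ follow from (\ref{G}) by placing one argument at a
center and omitting that sphere's own stresslet there. Only the double
reflection has a divergence with respect to $X^j$. Thus
\begin{eqnarray}
\frac{\VEC f^{\rm int}}{b\kappa^2a^6}&\simeq&
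\Lambda^{AB}\nabla\cdot(\VEC p_1^A\VEC p_2^B+\VEC p_2^B\VEC p_1^A)
\nonumber\\
&&+\,\VEC p_2^B(\VEC X_1)\cdot\partial_{\VEC X_1}
[\Lambda^{AB}\VEC p_1^A]\nonumber\\
&&+\,\VEC p_1^A(\VEC X_2)\cdot\partial_{\VEC X_2}
[\Lambda^{AB}\VEC p_2^B]. \label{fint}
\end{eqnarray}

This expression fails within a few radii of a sphere, so that region
must be checked. Put $\VEC X_1=0$. Near sphere 1, each incident flow
$\VEC w=\VEC p_2^B$ moves the sphere with a velocity $\VEC V$ and
creates a disturbance $\VEC s[\VEC w]$. It contributes to
$\VEC f^{\rm int}$ the amount $-b\kappa a^3$ times
\[
\VEC s\cdot\nabla\VEC w+(\VEC w-\VEC V+\VEC s)\cdot\nabla\VEC s
+\VEC s[\VEC V\cdot\nabla\VEC w].
\]
A uniform flow creates no disturbance, so each term contains at least
two gradients of $\VEC w$ and is $O(R^{-6})$. The terms with exactly
two gradients are odd in $\VEC x$, while the leading part of $\VEC U$
is even. The inner region therefore contributes only $O(a^7/R^7)$ to
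$\eta^2I$. Using the symmetry between the spheres, we may then write
$I\simeq-2\int\VEC W\cdot\VEC f^{\rm int}$, with
$\VEC W={\sf G}_0\cdot\VEC e$ and a principal value at the origin.

The three lines of (\ref{fint}) can be integrated separately as finite
parts. Their power divergences at the origin cancel, as do the delta
functions that they contain at $\VEC X_2$. The second line yields a
pure power and an odd integrand, so its finite part is zero. In the
third line only the axisymmetric strain survives. Since
$\VEC e\cdot{\sf H}(R\VEC e)\cdot\VEC e=-R/16\pi\eta^2$, its
contribution to $\int\VEC W\cdot\VEC f^{\rm int}/\kappa^2a^6$ is
\begin{equation}
\frac1{R^2}\frac{d}{dR}\Big[\Big(\frac{-2}{R^3}\Big)
\Big(\frac{-1}{16\pi\eta^2}\Big)\Big]=-\frac{3}{8\pi\eta^2R^6}.
\label{third}
\end{equation}

For the first line we integrate by parts, using
${\sf E}(\VEC W)=({\sf 1}-3\hat{\VEC x}\hat{\VEC x})\cos\theta/8\pi\eta
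r^2$, where $\cos\theta=\VEC e\cdot\hat{\VEC x}$. The contribution is
$\Lambda^{AB}{\sf E}^B:\nabla\VEC v^A(\VEC X_2)/2\pi\eta$, where
$\VEC v^A$ is the Stokes flow driven by the force density
$\hat{\VEC x}Q_A\cos\theta/r^4$. If $Y_j$ is a spherical harmonic of
degree $j$, substitution shows that the flow $\hat{\VEC x}Y_j/r^2$,
with pressure $2\eta Y_j/r^3$, is driven by
$\eta[j(j+1)-6]\hat{\VEC x}Y_j/r^4$. The function $Q_A\cos\theta$ has
the $j=1$ part $\frac25\VEC e\cdot{\sf E}^A\cdot\hat{\VEC x}$, and the
rest has $j=3$. Hence
\[
\VEC v^A=\frac{\hat{\VEC x}}{6\eta r^2}
\big(Q_A\cos\theta-\VEC e\cdot{\sf E}^A\cdot\hat{\VEC x}\big).
\]
At $\VEC X_2$, ${\sf E}^B:\nabla\VEC v^A$ equals
$\delta_{AB}/12\eta R^3$ for the two shears and vanishes otherwise. The
first line thus contributes $1/12\pi\eta^2R^6$. Adding (\ref{third}),
\begin{equation}
I\simeq7\kappa^2a^6/12\pi\eta^2R^6 . \label{I3}
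\end{equation}
Inserting (\ref{D3}), (\ref{chi3}) and (\ref{I3}) in (\ref{pair}) and
(\ref{lng}) gives (\ref{F3}) and (\ref{g3}).

Two checks are available. Taking ${\sf H}$ quadratic in the last two
lines of (\ref{fint}), as for a random linear flow, gives
$g-1\simeq2\kappa^2(a/R)^6$. For rough spheres this is the known
coefficient $25/2$~\cite{BG}. For disks, a single reflection gives
$F_M\simeq-\Gamma\Delta Ma^2/8\pi\eta R^3$, which is the large $R$
limit of (\ref{FM}).

These results have a limited domain. The hydrodynamic model is assumed,
and the averaging and matching are asymptotic expansions whose errors
we have estimated but not bounded rigorously. The gap between intruders
must be large compared with $\xi$. At smaller gaps depletion and local
cooling take over, but (\ref{lng}) is local in $R$, so they do not
change $g$ further out. Compressibility adds to $g$ the density
correlation of the fluid itself. This has a longer range, but it is
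quadratic in the Mach number and is shared by grains and intruders. The
parameters simulated in Ref.~\cite{Cattuto} lie outside the asymptotic
regime, and we report no simulations. There is no conflict with the
repulsion measured there: a pinned body absorbs momentum and scatters
the flow as a point force, whereas a free one scatters as a stresslet.

To summarize, we have derived the Casimir force between mobile
intruders in a randomly driven granular fluid. For smooth disks in a
large system it is attractive at every hydrodynamic separation, and
leads to the universal distribution (\ref{g2}). For distant spheres its
sign is set by the excess mass, and it remains attractive when that
mass is zero.

The force measured between fixed intruders therefore cannot be used as
the pair interaction of a mixture, since releasing the intruders can
reverse its sign. The force that does act produces local clustering,
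but $g-1$ is integrable in both dimensions. For smooth disks,
(\ref{g2}) gives $\int_{R>2a}(g-1)\,d^2R=\pi a^2$, one quarter of the
excluded area. At the level of pairs, the Casimir attraction between
these disks is too weak to overcome their hard core repulsion.

\begin{thebibliography}{99}
\bibitem{general} H.~M. Jaeger, S.~R. Nagel, and R.~P. Behringer, Rev.
Mod. Phys. {\bf 68}, 1259 (1996); A. Kudrolli, Rep. Prog. Phys.
{\bf 67}, 209 (2004).
\bibitem{experiments} S. Auma\^{\i}tre, C.~A. Kruelle, and I. Rehberg,
Phys. Rev. E {\bf 64}, 041305 (2001); D.~A. Sanders {\it et al.}, Phys.
Rev. Lett. {\bf 93}, 208002 (2004); I. Zuriguel {\it et al.},
{\it ibid.} {\bf 95}, 258002 (2005).
\bibitem{Casimir} H.~B.~G. Casimir, Proc. K. Ned. Akad. Wet. {\bf 51},
793 (1948); M. Kardar and R. Golestanian, Rev. Mod. Phys. {\bf 71},
1233 (1999).
\bibitem{vNE} T.~P.~C. van Noije, M.~H. Ernst, E. Trizac, and I.
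Pagonabarraga, Phys. Rev. E {\bf 59}, 4326 (1999).
\bibitem{Cattuto} C. Cattuto, R. Brito, U. Marini Bettolo Marconi, F.
Nori, and R. Soto, Phys. Rev. Lett. {\bf 96}, 178001 (2006).
\bibitem{Shaebani} M.~R. Shaebani and J. Sarabadani, arXiv:0810.1292;
M.~R. Shaebani, J. Sarabadani, and D.~E. Wolf, Phys. Rev. Lett.
{\bf 108}, 198001 (2012); Phys. Rev. E {\bf 88}, 022202 (2013).
\bibitem{Brito} R. Brito, U. Marini Bettolo Marconi, and R. Soto, Phys.
Rev. E {\bf 76}, 011113 (2007); P.~R. Buenzli and R. Soto, {\it ibid.}
{\bf 78}, 020102(R) (2008).
\bibitem{BG} G.~K. Batchelor and J.~T. Green, J. Fluid Mech. {\bf 56},
401 (1972).
\bibitem{Brunk} B.~K. Brunk, D.~L. Koch, and L.~W. Lion, Phys. Fluids
{\bf 9}, 2670 (1997); M.~A. Yavuz {\it et al.}, Phys. Rev. Lett.
{\bf 120}, 244504 (2018); A.~D. Bragg {\it et al.}, arXiv:2104.02758.
\bibitem{Vishen} A.~S. Vishen, J. Prost, and M. Rao, arXiv:1808.03091.
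\bibitem{Kim} S. Kim and S.~J. Karrila, {\it Microhydrodynamics}
(Butterworth-Heinemann, Boston, 1991).
\bibitem{averaging} G.~A. Pavliotis and A.~M. Stuart, {\it Multiscale
Methods} (Springer, New York, 2008); S. Hottovy, A. McDaniel, G. Volpe,
and J. Wehr, Commun. Math. Phys. {\bf 336}, 1259 (2015).
\bibitem{Reeks} M.~W. Reeks, J. Aerosol Sci. {\bf 14}, 729 (1983).
\bibitem{Jeffery} G.~B. Jeffery, Philos. Trans. R. Soc. London A
{\bf 221}, 265 (1921).
\bibitem{Usha} R. Usha and K. Hemalatha, Z. Angew. Math. Phys.
{\bf 44}, 73 (1993).
\end{thebibliography}

\end{document}
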